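\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\intr}{\int_{\mathbb{R}^2}}
\newcommand{\e}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Stable solutions to a gauged $O(3)$ sigma model]{A short proof that stable solutions to a gauged $O(3)$ sigma model are topological}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartolucci, Lee, Lin and Onodera proved that, for small coupling and under two conditions on the vortices, the stable solutions of the Chern-Simons gauged $O(3)$ sigma model on a flat torus are exactly the topological ones, and that there is only one of them. We give a short, self-contained proof. The derivative of a blow-up limit under dilations serves as a test function in one implication and as a supersolution in the other. Neither moving planes nor the theory of radial solutions is needed.
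\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a flat 2-torus. The prototype of the problem studied here is the Chern-Simons-Higgs equation of \cite{HKP,JW},
\begin{equation}\label{csh}
\Delta u+\frac1{\e^2}e^u(1-e^u)=4\pi\sum_{j=1}^d m_j\delta_{p_j}\quad\text{on }\Omega .
\end{equation}
A sequence of solutions $u_\e$ is called \emph{topological} if $u_\e\to0$ a.e.\ as $\e\to0$. Such solutions were constructed by Caffarelli and Yang \cite{CY}. Choe \cite{C} and Tarantello \cite{T} then obtained the following result.

\medskip
\noindent{\bf Theorem A.} \emph{Fix the points $p_j$ and the integers $m_j\ge1$. For small $\e$, equation \eqref{csh} has exactly one topological solution.}
\medskip

In the Chern-Simons gauged $O(3)$ sigma model, the corresponding equation is
\begin{equation}\label{main}
\Delta u+\frac1{\e^2}f_\tau(u)=4\pi\sum_{j=1}^{d_1}m_{j,1}\delta_{p_{j,1}}-4\pi\sum_{j=1}^{d_2}m_{j,2}\delta_{p_{j,2}}\quad\text{on }\Omega,
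\end{equation}
where
\[
f_\tau(t)=\frac{e^t(1-e^t)}{(\tau+e^t)^3},\qquad\tau>0,
\]
the vortex points $p_{j,i}$ are distinct, and the $m_{j,i}\ge0$ are real. Put $Z_i=\{p_{j,i}\}_j$, $Z=Z_1\cup Z_2$ and $N_i=\sum_jm_{j,i}$. Radial solutions in the plane are studied in \cite{CHLL}, and bubbling solutions on $\Omega$ in \cite{CHLeL}.

A solution $u$ is \emph{stable} if the first eigenvalue of $-\Delta-\e^{-2}f_\tau'(u)$ is nonnegative, and \emph{strictly stable} if it is positive. Bartolucci, Lee, Lin and Onodera \cite{BLLO} introduced the conditions
\begin{description}
\item[(H1)] $N_1\ne N_2$;
\item[(H2)] $\tau=1$, or $m_{j,i}\le1$ for all $j$, where $i$ is the index of the larger of $N_1,N_2$.
\end{description}
The three theorems below are theirs, and our aim is to prove them more simply. Throughout, $\e$ runs through a sequence tending to $0$.

\begin{theorem}\label{stable}
Let $u_\e$ solve \eqref{main}.

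(i) If $u_\e\to0$ a.e., then $u_\e$ is strictly stable for all small $\e$.

(ii) Assume (H1) and (H2). If every $u_\e$ is stable, then $u_\e\to0$ locally uniformly in $\Omega\setminus Z$, and in particular a.e.
\end{theorem}

\begin{remark}\label{weaker}
The proof gives slightly more: in (H2), the option $\tau=1$ can be relaxed to $(\tau-1)(N_1-N_2)\ge0$. This applies to the next theorem as well.
\end{remark}

\begin{theorem}\label{unique}
Under (H1) and (H2), there is $\e_0>0$ such that \eqref{main} has exactly one stable solution for every $\e\in(0,\e_0)$.
\end{theorem}

\begin{theorem}\label{alt}
Every sequence of solutions $u_\e$ of \eqref{main} has a subsequence with one of these properties:

(a) $u_\e\to0$ locally uniformly in $\Omega\setminus Z$;

(b) $\limsup_{\e\to0}\sup_Ku_\e<0$ for each compact $K\subset\Omega\setminus Z_2$;

(c) $\liminf_{\e\to0}\inf_Ku_\e>0$ for each compact $K\subset\Omega\setminus Z_1$.
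\end{theorem}

The proofs in \cite{BLLO} show by moving planes that blow-up limits are radial. They then use the classification, uniqueness and instability results of \cite{CHLL}, and a nondegeneracy argument from \cite{T}. Their most delicate part treats the region between the scales $\e$ and $1$ around a vortex, through further blow-ups and Pohozaev identities. We keep the blow-up at scale $\e$ and replace the rest by three observations.

First, on the region where $u_\e$ is very negative, $f_\tau'(u_\e)$ is comparable to $f_\tau(u_\e)$. Testing stability with one logarithmic cutoff therefore shows that all the mass sits at distance $O(\e)$ from $Z$. The intermediate scales never have to be examined.

Secondly, let $U$ be a stable blow-up limit tending to $-\infty$. The test function $y\cdot\nabla U$ gives a sign to the two sides of the Pohozaev identity. This yields at once the restrictions on $\tau$, on the multiplicity and on the mass which contradict (H1) and (H2).

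Thirdly, let $U<0$ be a blow-up limit tending to $0$. Comparison with the functions $U(\lambda y)+\ln\lambda$ proves both that $U$ is unique and that $y\cdot\nabla U+2$ is a positive strict supersolution of the linearized equation.

The individual devices are known. The blow-up scheme, the gradient bound, the symmetry \eqref{sym} and the primitive $F$ below are taken from \cite{BLLO,T}. The test function $y\cdot\nabla U$ is familiar from the regularity theory of stable solutions, see \cite{CFRS}. Logarithmic cutoffs are the usual tool for planar stability, see for instance \cite{F}. The comparison with dilations is a form of Serrin's sweeping principle, or of the sliding method \cite{BN}. The decay estimate in Lemma \ref{nontop} follows Chen and Li \cite{CL}, and the symmetrization used there is the classical virial computation. Lemma \ref{level} is an isoperimetric argument of De Giorgi type. In Proposition \ref{positive} we normalize at a maximum point, as Huang and Lin do in \cite{HL}, and the barriers of Section 6 are modelled on \cite{CY}. No theorem of these papers is used. We rely only on the maximum principle, interior $W^{2,q}$ estimates, the Sobolev-Poincar\'e inequality and basic properties of the Green's function and the first eigenfunction.

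Section 2 fixes the notation and describes the limiting problem. Section 3 contains the blow-up analysis and the proof of Theorem \ref{alt}. The two parts of Theorem \ref{stable} are proved in Sections 4 and 5, and Theorem \ref{unique} in Section 6.

\section{Preliminaries}

We delete from $Z$ the points of multiplicity zero, which only strengthens the theorems. If no point remains, then $u\equiv0$ by the maximum principle and everything is trivial. So assume $Z\neq\emptyset$, and put $d(x)=\operatorname{dist}(x,Z)$. Write the right side of \eqref{main} as $4\pi\sum_{p\in Z}\nu_p\delta_p$, so that $\nu_p=m_{j,1}$ or $\nu_p=-m_{j,2}$. Since $f=f_\tau$ is bounded, a distributional solution is smooth off $Z$, and $u-2\nu_p\ln|x-p|$ is $C^1$ near $p$.

The derivative $f'$ is bounded, and
\[
tf(t)<0\ \ (t\ne0),\qquad f'(0)<0,\qquad\lim_{t\to-\infty}f'(t)/f(t)=1 .
\]
We write $f(t)=e^tg(t)$. The function $g(t)=(1-e^t)(\tau+e^t)^{-3}$ is bounded, and
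\begin{equation}\label{g}
g>0\quad\text{and}\quad g'<0\quad\text{on }(-\infty,0).
\end{equation}
The primitive
\[
F(t)=\int_{-\infty}^tf=\frac{e^t\,((1-\tau)e^t+2\tau)}{2\tau^2(\tau+e^t)^2}
\]
is bounded, and
\begin{equation}\label{F}
F(t)>0\quad\text{whenever }t\le0\text{ or }\tau\le1 .
\end{equation}
Finally, $f_\tau(t)=-\tau^{-3}f_{1/\tau}(-t)$. Hence the substitution
\begin{equation}\label{sym}
(u,\tau,\e,\nu_p)\longmapsto(-u,\,1/\tau,\,\tau^{3/2}\e,\,-\nu_p)
\end{equation}
preserves the equation, stability, (H1) and (H2).

Let $\Gamma(y)=y/(2\pi|y|^2)$. By an \emph{entire solution of weight $\nu\in\R$} we mean a function $U$ such that $U-2\nu\ln|y|\in C^1(\R^2)$, $f(U)\in L^1(\R^2)$ and
\begin{equation}\label{entire}
\nabla U(y)=4\pi\nu\,\Gamma(y)-\intr\Gamma(y-z)f(U(z))\,dz .
\end{equation}
In particular $\Delta U+f(U)=4\pi\nu\delta_0$. We write $U(\infty)$ for the limit of $U$ at infinity, when it exists in $[-\infty,\infty]$. For entire solutions, the symmetry \eqref{sym} replaces $U$ by $-U(\tau^{3/2}y)$.

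\begin{lemma}\label{sign}
Let $U$ be an entire solution of weight $\nu\ge0$ with $U(\infty)\le0$. If $\nu=U(\infty)=0$, then $U\equiv0$. In all other cases $U<0$.
\end{lemma}

\begin{proof}
At a positive maximum we would have $\Delta U=-f(U)>0$, so $U\le0$. If $\nu=U(\infty)=0$, a negative minimum is excluded in the same way. Otherwise $U\not\equiv0$. Since $f(U)/U$ is bounded, the strong maximum principle gives $U<0$.
\end{proof}

For an entire solution $U$ and a compactly supported Lipschitz function $\phi$, set
\[
L=-\Delta-f'(U),\qquad Q(\phi)=\intr|\nabla\phi|^2-f'(U)\phi^2 .
\]
We call $U$ \emph{stable} if $Q\ge0$. The function $w=y\cdot\nabla U$ satisfies
\begin{equation}\label{w}
Lw=2f(U)\quad\text{in }\R^2 .
\end{equation}
Indeed, $w=2\nu+y\cdot\nabla v$, where $v=U-2\nu\ln|y|$ solves $\Delta v=-f(U)\in W^{1,1}_{\rm loc}$. Thus $\Delta w=2\Delta v+y\cdot\nabla\Delta v=-2f(U)-f'(U)w$ in distributions, also across the origin. As $w$ is continuous, it follows that $w\in W^{2,q}_{\rm loc}\subset C^1$ for all $2<q<\infty$.

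If $\psi\in W^{2,q}_{\rm loc}$ with $q>2$, and $\eta$ is Lipschitz with compact support, an integration by parts gives
\begin{equation}\label{Q}
Q(\psi\eta)=\intr\psi^2|\nabla\eta|^2+\eta^2\psi L\psi .
\end{equation}
For $0<R<S$, let $\eta_{R,S}$ equal $1$ on $B_R$, $\ln(S/|y|)/\ln(S/R)$ on $B_S\setminus B_R$, and $0$ outside $B_S$. Then
\begin{equation}\label{cut}
\intr|\nabla\eta_{R,S}|^2=\frac{2\pi}{\ln(S/R)} .
\end{equation}
In particular $\eta_R:=\eta_{R,R^2}$ tends to $1$ pointwise as $R\to\infty$, and its Dirichlet integral tends to $0$.

\section{Proof of Theorem \ref{alt}: blow-up limits of solutions}

In this section $u_\e$ is any sequence of solutions of \eqref{main}. Constants do not depend on $\e$.

\begin{lemma}\label{apriori}
We have
\[
\frac1{\e^2}\int_\Omega|f(u_\e)|\le4\pi(N_1+N_2),\qquad|\nabla u_\e|\le\frac C\e+\frac Cd .
\]
\end{lemma}

\begin{proof}
The function $h=\max\{-1,\min\{ku_\e,1\}\}$, $k>0$, is Lipschitz and equals $-\operatorname{sign}\nu_p$ near each $p\in Z$. Testing \eqref{main} with it, we get
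\[
-\frac1{\e^2}\int_\Omega f(u_\e)h=4\pi\sum_p|\nu_p|-\int_\Omega\nabla u_\e\cdot\nabla h\le4\pi(N_1+N_2).
\]
Letting $k\to\infty$ gives the first bound.

The Green's function of $\Omega$ satisfies $\nabla_xG(x,z)=-\Gamma(x-z)+O(1)$, where $x-z$ denotes a shortest representative in $\R^2$. The measures $\Delta u_\e$ have bounded total variation, so
\begin{equation}\label{green}
\nabla u_\e(x)=4\pi\sum_p\nu_p\Gamma(x-p)-\frac1{\e^2}\int_\Omega\Gamma(x-z)f(u_\e(z))\,dz+O(1).
\end{equation}
Use the boundedness of $f$ where $|x-z|<\e$, and the first bound elsewhere. This gives the second bound.
\end{proof}

\begin{lemma}\label{level}
Along a subsequence, there is $\ell\in\{0,-\infty,+\infty\}$ such that
\begin{equation}\label{area}
|\{u_\e\notin I\}|=O(\e^2)\quad\text{for every neighborhood $I$ of $\ell$ in }[-\infty,\infty].
\end{equation}
\end{lemma}

\begin{proof}
Pass to a subsequence along which medians of $u_\e$ converge to some $\ell\in[-\infty,\infty]$. Given a real $c>\ell$, choose $a<b$ with $[a,b]\subset(\ell,c)\setminus\{0\}$. Since $|f|$ has a positive minimum on $[a,b]$, the set $A=\{a\le u_\e\le b\}$ has area $O(\e^2)$ by Lemma \ref{apriori}. For small $\e$, the function $h=\min\{(u_\e-a)^+,b-a\}$ vanishes on at least half of $\Omega$. The Sobolev-Poincar\'e inequality therefore gives
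\[
(b-a)\,|\{u_\e\ge c\}|^{1/2}\le\|h\|_{L^2}\le C\int_A|\nabla u_\e|\le\frac{C|A|}\e+\int_{\{d<\e\}}\frac Cd=O(\e).
\]
Likewise $|\{u_\e\le c\}|=O(\e^2)$ for $c<\ell$. This proves \eqref{area}. If $\ell$ is finite, then $f(\ell)=0$ because $f(u_\e)\to0$ in $L^1$, and so $\ell=0$.
\end{proof}

For the rest of the section we assume \eqref{area}. We blow up at two kinds of centers $x_\e$. Either $x_\e$ is a fixed $p\in Z$, and we put $\nu=\nu_p$; or $d(x_\e)/\e\to\infty$, and we put $\nu=0$. In both cases let
\[
U_\e(y)=u_\e(x_\e+\e y),\qquad v_\e=U_\e-2\nu\ln|y| .
\]

\begin{lemma}\label{blow}
Along a subsequence, one of the following holds.

(1) $\ell=\pm\infty$ and $v_\e\to\ell$ locally uniformly in $\R^2$.

(2) $v_\e\to U-2\nu\ln|y|$ locally uniformly in $\R^2$, where $U$ is an entire solution of weight $\nu$ with $U(\infty)=\ell$. If the $u_\e$ are stable, so is $U$.
\end{lemma}

We call $U$ a \emph{blow-up limit of weight $\nu$}, with the convention that $U\equiv\ell$ in case (1).

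\begin{proof}
Fix $S>0$. By \eqref{green} and Lemma \ref{apriori}, uniformly for $|y|\le S$,
\begin{equation}\label{resc}
\nabla v_\e(y)=-\int_{B_{2S}}\Gamma(y-z)f(U_\e(z))\,dz+O(1/S)+o(1)\quad\text{as }\e\to0 .
\end{equation}
The term $O(1/S)$ is the part of the integral in \eqref{green} outside $B_{2S\e}(x_\e)$; its constant does not depend on $S$. Thus $\nabla v_\e$ is locally bounded. Along a subsequence, $v_\e$ converges locally uniformly to a finite function, to $+\infty$ or to $-\infty$.

Let $U$ be the corresponding limit of $U_\e$. By \eqref{area} and Fatou's lemma,
\begin{equation}\label{finite}
|\{U\notin I\}|<\infty\quad\text{for every closed neighborhood $I$ of }\ell .
\end{equation}
So an infinite limit must equal $\ell$. If the limit is finite, then $f(U)\in L^1$ by Lemma \ref{apriori}. Letting $\e\to0$ and then $S\to\infty$ in \eqref{resc}, we obtain \eqref{entire}. Since $f(U)\in L^1\cap L^\infty$, formula \eqref{entire} shows that $\nabla U$ is bounded outside $B_1$. Together with \eqref{finite}, this forces $U(\infty)=\ell$. Stability passes to the limit by dominated convergence.
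\end{proof}

\begin{lemma}\label{far}
Suppose that every blow-up limit of weight $0$ is the constant $\ell$; this is always so if $\ell=0$. Then for each neighborhood $I$ of $\ell$ there is $R>0$ such that, for all small $\e$,
\[
u_\e(x)\in I\quad\text{whenever }d(x)\ge R\e .
\]
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are points $x_\e$ with $d(x_\e)/\e\to\infty$ and $u_\e(x_\e)\notin I$. They produce a blow-up limit of weight $0$ with $U(0)\ne\ell$. The assertion about $\ell=0$ is Lemma \ref{sign}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alt}]
If $\ell=0$, then (a) holds by Lemma \ref{far}. Let $\ell=-\infty$, and suppose that (b) fails. Along a subsequence there are then points $z_\e\in K$ with $u_\e(z_\e)\ge-o(1)$. We may assume that either $d(z_\e)/\e\to\infty$, or $|z_\e-p|=O(\e)$ for one $p\in Z_1$. Blow up at $z_\e$ or at $p$, respectively. As $\nu\ge0$, the functions $e^{U_\e}=|y|^{2\nu}e^{v_\e}$ converge locally uniformly to $e^U$, and $e^U<1$ by Lemma \ref{sign}. This is a contradiction. By \eqref{sym}, the case $\ell=+\infty$ gives (c).
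\end{proof}

\section{Proof of Theorem \ref{stable} (ii): stable $\Rightarrow$ topological}

The role of the conditions (H1) and (H2) is explained by the next lemma.

\begin{lemma}\label{nontop}
Let $U$ be a stable entire solution of weight $\nu$ with $U(\infty)=-\infty$. Then
\[
\tau>1,\qquad\nu<-1,\qquad\intr f(U)\le0 .
\]
\end{lemma}

\begin{proof}
Put $M=\intr f(U)$, and define $\beta$ by $M=4\pi(\beta+\nu)$.

\emph{Step 1. Decay.} Integrating \eqref{entire}, we find
\begin{equation}\label{pot}
U(y)+2\beta\ln|y|=c+\frac1{2\pi}\intr k(y,z)f(U(z))\,dz,\qquad k(y,z)=\ln\frac{|y|(1+|z|)}{|y-z|},
\end{equation}
with a constant $c$. For $|y|\ge2$, the triangle inequality gives
\[
0\le k(y,z)\le3\ln|y|+\ln^+\frac1{|y-z|} .
\]
Moreover, $k$ stays bounded as $|y|\to\infty$ when $z$ ranges in a compact set. Since $f(U)>0$ outside a compact set, the right side of \eqref{pot} is bounded below for large $|y|$. Hence $f(U)\ge c'|y|^{-2\beta}$ there, with $c'>0$, and $f(U)\in L^1$ implies
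\[
\beta>1 .
\]
By dominated convergence, the right side of \eqref{pot} is also $o(\ln|y|)$. Therefore $|f(U)|+|F(U)|\le C(1+|y|)^{-2-\sigma}$ for some $\sigma>0$. Splitting the next integral at $|y-z|=|y|/2$, we deduce that
\begin{equation}\label{abs}
\sup_y\ |y|\intr\frac{|f(U(z))|}{|y-z|}\,dz<\infty .
\end{equation}

\emph{Step 2. The Pohozaev identity.} By \eqref{entire},
\[
w(y)=y\cdot\nabla U(y)=2\nu-\frac1{2\pi}\intr\frac{y\cdot(y-z)}{|y-z|^2}f(U(z))\,dz ,
\]
so $w$ is bounded by \eqref{abs}. Multiply by $f(U(y))$ and integrate. The double integral converges absolutely by \eqref{abs}, and symmetrizing in $y$ and $z$ replaces its kernel by $1/2$. Thus
\[
\intr f(U)w=2\nu M-\frac{M^2}{4\pi}=4\pi(\nu^2-\beta^2).
\]
On the other hand $f(U)w=y\cdot\nabla F(U)$, and an integration by parts gives
\[
\intr f(U)w=-2\intr F(U).
\]

\emph{Step 3. Stability.} Since $w$ is bounded, \eqref{w}, \eqref{Q} and \eqref{cut} give
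\[
0\le\lim_{R\to\infty}Q(w\eta_R)=2\intr f(U)w .
\]
By Step 2, $|\nu|\ge\beta>1$ and $\intr F(U)\le0$. In view of \eqref{F}, the last inequality requires that $\tau>1$ and that $U>0$ somewhere. Lemma \ref{sign} then shows that $\nu<0$. Hence $\nu\le-\beta<-1$ and $M=4\pi(\beta+\nu)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable} (ii)]
It suffices to show that $\ell=0$ for every subsequence satisfying \eqref{area}. Indeed, by Lemmas \ref{level} and \ref{far}, every subsequence then has a further one which tends to $0$ locally uniformly in $\Omega\setminus Z$. By \eqref{sym}, we only need to exclude $\ell=-\infty$.

Suppose that $\ell=-\infty$. By Lemma \ref{nontop}, every blow-up limit of weight $0$ is the constant $-\infty$. Since $f'/f\to1$ at $-\infty$, Lemma \ref{far} provides $R$ such that
\[
0<f(u_\e)\le2f'(u_\e)\quad\text{on }\{d\ge R\e\}
\]
for small $\e$. Fix $S>R$, and test the stability of $u_\e$ with
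\[
\phi(x)=1-\sum_{p\in Z}\eta_{R,S}\Big(\frac{x-p}\e\Big).
\]
For small $\e$, this function vanishes on $\{d\le R\e\}$ and equals $1$ on $\{d\ge S\e\}$. By \eqref{cut},
\begin{equation}\label{neck}
\frac1{\e^2}\int_{\{d\ge S\e\}}|f(u_\e)|\le\frac2{\e^2}\int_\Omega f'(u_\e)\phi^2\le2\int_\Omega|\nabla\phi|^2=\frac{4\pi\,\#Z}{\ln(S/R)} .
\end{equation}

Pass to a subsequence with a blow-up limit $U_p$ at each $p\in Z$, and let $Z_*$ be the set of $p$ with $U_p\not\equiv-\infty$. Integration of \eqref{main} gives $\e^{-2}\int_\Omega f(u_\e)=4\pi(N_1-N_2)$. Split this integral at $d=S\e$, use \eqref{neck}, and let $\e\to0$ and then $S\to\infty$. Since $f(-\infty)=0$, we obtain
\[
4\pi(N_1-N_2)=\sum_{p\in Z_*}\intr f(U_p).
\]
By (H1), $Z_*$ is not empty. Lemma \ref{nontop} and (H1) now give
\[
\tau>1,\qquad m_{j,2}>1\ \text{ for some }j,\qquad N_1<N_2 .
\]
This contradicts (H2), even in the weaker form of Remark \ref{weaker}.
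\end{proof}

\section{Proof of Theorem \ref{stable} (i): topological $\Rightarrow$ strictly stable}

We begin again with the limiting problem.

\begin{lemma}\label{top}
Let $U$ be an entire solution of weight $\nu\ne0$ with $U(\infty)=0$.

(a) There is no other entire solution of weight $\nu$ tending to $0$ at infinity.

(b) If $\psi$ is bounded and $L\psi=\mu\psi$ in $\R^2$ for some $\mu\le0$, then $\psi\equiv0$.
\end{lemma}

\begin{proof}
By \eqref{sym} we may assume $\nu>0$. Let $V$ be an entire solution of weight $\nu$ with $V(\infty)=0$, possibly $U$ itself. Both $U$ and $V$ are negative by Lemma \ref{sign}. For $\lambda\ge1$ put
\[
V_\lambda(y)=V(\lambda y),\qquad h_\lambda=V_\lambda-U+\ln\lambda .
\]
The singularities at the origin cancel. So $h_\lambda(y)$ is continuous in $(\lambda,y)\in[1,\infty)\times(\R^2\cup\{\infty\})$, with $h_\lambda(\infty)=\ln\lambda$. We claim that
\begin{equation}\label{sweep}
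h_\lambda>0\quad\text{for all }\lambda>1 .
\end{equation}

Both $U$ and $V$ differ by bounded functions from $2\nu\min\{\ln|y|,0\}$, which is nondecreasing in $|y|$. Hence $h_\lambda\ge\ln\lambda-C$, and the claim holds for large $\lambda$. If it fails for some $\lambda>1$, take the largest such $\lambda$. Then $h_\lambda\ge0$, and $h_\lambda(y_0)=0$ at some $y_0\in\R^2$. Near $y_0$ we have $h_\lambda<\ln\lambda$, that is, $V_\lambda<U<0$ away from the origin. By \eqref{g},
\[
-\Delta h_\lambda=\lambda^2f(V_\lambda)-f(U)=e^U\big(\lambda e^{h_\lambda}g(V_\lambda)-g(U)\big)>0\quad\text{a.e.\ near }y_0 .
\]
A strictly superharmonic function has no interior minimum, so \eqref{sweep} is proved.

Letting $\lambda\downarrow1$ gives $V\ge U$. Exchanging $U$ and $V$ gives (a).

Now take $V=U$. Differentiating \eqref{sweep} at $\lambda=1$, where $h_1=0$, we get $w+1\ge0$. By \eqref{w} and \eqref{g}, the function $W=w+2$ satisfies
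\[
W\ge1,\qquad LW=2f(U)-2f'(U)=-2e^Ug'(U)>0\quad\text{for }y\ne0 .
\]
Let $\psi$ be as in (b); it belongs to $W^{2,q}_{\rm loc}$ for all finite $q$. Apply \eqref{Q} to the two factorizations $W\cdot(\psi\eta_R/W)$ and $\psi\cdot\eta_R$ of the same function. Since $\mu\le0$, this gives
\[
\intr\frac{LW}W\,\psi^2\eta_R^2\le Q(\psi\eta_R)\le\intr\psi^2|\nabla\eta_R|^2 .
\]
The right side tends to $0$ as $R\to\infty$, so $\psi\equiv0$.
\end{proof}

The next statement involves two sequences, so that it also covers uniqueness.

\begin{prop}\label{positive}
Let $u_\e$ and $\tilde u_\e$ be solutions of \eqref{main} which tend to $0$ in measure, and put
\[
c_\e=\int_0^1f'\big((1-t)u_\e+t\tilde u_\e\big)\,dt .
\]
Then the first eigenvalue $\mu_\e$ of $-\e^2\Delta-c_\e$ on $\Omega$ is positive for all small $\e$.
\end{prop}

\begin{proof}
Otherwise $-\sup|f'|\le\mu_\e\le0$ along a subsequence, and we may assume $\mu_\e\to\mu\le0$. We may also assume that both sequences satisfy \eqref{area}, necessarily with $\ell=0$. Since $f'<0$ near $0$, Lemma \ref{far} gives $R$ such that $c_\e<0$ on $\{d\ge R\e\}$ for small $\e$.

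Let $\phi_\e>0$ be the first eigenfunction, normalized by $\max\phi_\e=1$. On $\{d\ge R\e\}$ we have $\e^2\Delta\phi_\e=-(c_\e+\mu_\e)\phi_\e>0$. So, along a subsequence, the maximum is attained in $B_{R\e}(p)$ for one $p\in Z$.

Blow up at $p$. By Lemmas \ref{blow} and \ref{top} (a), the two sequences have the same limit $U$, an entire solution of weight $\nu_p$ with $U(\infty)=0$. Hence $c_\e(p+\e y)\to f'(U(y))$ boundedly and a.e. By interior $W^{2,q}$ estimates, a subsequence of $\phi_\e(p+\e y)$ converges locally uniformly to a solution of $L\psi=\mu\psi$ with $0\le\psi\le1$ and $\max_{\overline B_R}\psi=1$. This contradicts Lemma \ref{top} (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable} (i)]
Convergence a.e.\ on $\Omega$ implies convergence in measure. Apply Proposition \ref{positive} with $\tilde u_\e=u_\e$, so that $c_\e=f'(u_\e)$.
\end{proof}

\section{Existence and uniqueness of the stable solution}

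\begin{proof}[Proof of Theorem \ref{unique}]
\emph{Uniqueness.} Suppose that there are stable solutions $u_\e\ne\tilde u_\e$ along a sequence $\e\to0$. Both tend to $0$ a.e.\ by Theorem \ref{stable} (ii). Their difference has no singularities and lies in the kernel of $-\e^2\Delta-c_\e$. This contradicts Proposition \ref{positive}.

\emph{Existence.} Let $0\le\chi\le1$ be a smooth function on $[0,\infty)$, equal to $1$ near $0$ and supported in $[0,r]$. Take $r<1$ so small that the discs $B_{2r}(p)$, $p\in Z$, are embedded and disjoint. Put $\theta_p(x)=2\nu_p\,\chi(|x-p|)\ln|x-p|$ and
\[
\underline u=-1+\sum_{p\in Z_1}\theta_p\le-1,\qquad\overline u=1+\sum_{p\in Z_2}\theta_p\ge1 .
\]
Then $\Delta\underline u=4\pi\sum_{p\in Z_1}\nu_p\delta_p+h$, where $h$ is smooth with compact support in $\Omega\setminus Z$. We have $f(\underline u)\ge0$, with a positive lower bound on the support of $h$. Since $\nu_p<0$ on $Z_2$, for all small $\e$ we get
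\[
\Delta\underline u+\e^{-2}f(\underline u)\ge4\pi\sum_{p\in Z}\nu_p\delta_p .
\]
In the same way, $\overline u$ satisfies the opposite inequality.

With $\kappa=\e^{-2}\sup|f'|$, define
\[
Tu=(\kappa-\Delta)^{-1}\Big(\kappa u+\e^{-2}f(u)-4\pi\sum_{p\in Z}\nu_p\delta_p\Big).
\]
The kernel of $(\kappa-\Delta)^{-1}$ is positive and integrable. Hence $T$ is continuous and order preserving on $L^1(\Omega)$, and $\underline u\le T\underline u\le T\overline u\le\overline u$. The iterates $T^n\underline u$ therefore increase to a solution $u_\e$ of \eqref{main} with $\underline u\le u_\e\le\overline u$.

These bounds do not depend on $\e$, so they exclude $\ell=\pm\infty$ in Lemma \ref{level}. Thus $u_\e\to0$ in measure along every sequence $\e\to0$. By Proposition \ref{positive} with $\tilde u_\e=u_\e$, the solution $u_\e$ is strictly stable for all small $\e$.
\end{proof}

\end{document}
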